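\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rto}{\nrightarrow}
\newcommand{\lam}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sV}{{\sf V}}
\newcommand{\sy}{{\sf y}}
\newcommand{\sfs}{{\sf s}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\hT}{\hat{T}}
\newcommand{\Set}{{\bf Set}}
\newcommand{\Fx}{\mathfrak{x}}
\newcommand{\Fy}{\mathfrak{y}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fw}{\mathfrak{w}}
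\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}
\title{Lax Distributive Laws and Twisted Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a small quantaloid $\CQ$ and any monad $\bbT$ on the category of sets over the objects of $\CQ$, we classify the monotone lax distributive laws of $\bbT$ over the discrete presheaf monad. The classifying structures, called twisted algebras, live on sets of presheaves and obey the Eilenberg-Moore laws up to $\CQ$-functors. We obtain a Galois correspondence in which every law is closed, and hence a bijection between laws and varieties of twisted algebras. For accessible $\bbT$, each law is the largest one respecting a single twisted algebra. This corrects and extends a correspondence proposed by Tholen, whose axioms we show to have only one model. Lax Eilenberg-Moore algebras cannot take the place of twisted ones. As an application, we determine which strict monotone algebra structures on a quantale are induced by a law, and give the largest such law, without assuming commutativity, naturality or the Beck-Chevalley condition. For Hofmann's lax topological theories we show that the Beck-Chevalley condition cannot be omitted, and that a largest law may fail to exist even when it holds.
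\end{abstract}
\end{frontmatter}

\section{Introduction}

Barr's description of topological spaces by ultrafilter convergence \cite{Barr} and Lawvere's description of metric spaces as enriched categories \cite{Lawvere} are both instances of Monoidal Topology \cite{MonTop}. Its input is a monad $\bbT=(T,m,e)$ together with a lax extension to relations with values in a quantale $\sV$. Tholen \cite{Tholen} replaced $\sV$ by a small quantaloid $\CQ$ and presented lax extensions as monotone lax versions $\lam:T\sP\to\sP T$ of Beck's distributive laws \cite{Beck}, where $\sP$ is the discrete presheaf functor of $\CQ$. We call them simply \emph{laws}. A law has a component at every set, and one would like to generate it from a single algebraic structure.

Hofmann \cite{Hofmann} showed how to do so in many important cases. When $\sV$ is commutative and $T$ satisfies the Beck-Chevalley condition, certain lax algebra structures $\xi:T\sV\to\sV$, his \emph{topological theories}, generate lax extensions of Barr type. The extensions arising in this way were characterized in \cite{ClementinoTholen}. The main result of \cite{Tholen} aims at all laws. It assigns to $\lam$ a map $\xi^\lam:T\sP\CQ_0\to\sP\CQ_0$, where $\CQ_0$ is the set of objects of $\CQ$, and asserts that this assignment is one half of a Galois correspondence with a generalized kind of topological theory. The laws closed under it are called \emph{maximal}.

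That assertion needs correction. Exactly one map satisfies the axioms for a topological theory given in \cite{Tholen} (Proposition \ref{degenerate}). Moreover, no other choice of axioms can provide $\lam\mapsto\xi^\lam$ with a right adjoint in general (Theorem \ref{nolargest}). One therefore has to change the structures themselves.

We make two changes. We allow structures $\alpha:T\sP K\to\sP K$ for every set $K$ over $\CQ_0$. In place of the lax associativity law we ask for an \emph{equation}
$$\alpha\cdot m=h\cdot\alpha\cdot T\alpha\cdot TTf,$$
with $\CQ$-functors $f,h:\sP K\to\sP K$. Such a \emph{twisted algebra} is respected by a largest law $\lam^\alpha$, which is given by an explicit formula. Our main result, Theorem \ref{main}, holds for all $\CQ$ and $\bbT$. It states that \emph{every} law is closed under the resulting Galois correspondence, and that the closed classes of twisted algebras are those stable under products and reducts. If $T$ is accessible, every law has the form $\lam^\alpha$. Section 5 shows that accessibility cannot be omitted from this last statement, and that lax Eilenberg-Moore algebras, however large $K$ may be, do not suffice to recover a law. In Sections 6 and 7 we return to $K=\CQ_0$. There we correct and extend the comparison with Hofmann's theories made in \cite[Theorem 8.2]{Tholen}.

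Several ingredients come from earlier work. The formula for $\lam^\alpha$ is the Kantorovich formula of \cite{BBKK,WildSchroder}, which is closely related to the extensions of Seal and Schubert \cite{Seal,SchubertSeal}. The nearest result to our main theorem is that of Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW}: over a commutative quantale, every lax extension of a $\Set$-\emph{functor} is the Kantorovich extension of a class of predicate liftings. Lemma \ref{step}(1) adapts their idea. Their theorem does not address the monad structure, and a Kantorovich extension need not be compatible with $m$ and $e$. For monads, Hofmann and Seal \cite{HofmannSeal} relate the \emph{associative} lax extensions to monads under the $\sV$-powerset monad. Katsumata, Sato and Uustalu \cite{KSU} obtain all \emph{liftings} of a monad along a fibration from strict algebras. Those algebras need not be complete, whereas completeness is what makes the Kantorovich formula compatible with composition of relations. The twisted equation, and the tower of Section 4 that produces it, are our means of having both completeness and compatibility with $m$.

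Numbered references to \cite{Tholen} are to the arXiv version of March 2016; we have not compared them with the journal version.

\section{Quantaloid-valued relations and lax monad extensions}

We fix a small quantaloid $\CQ$ and a monad $\bbT=(T,m,e)$ on $\Set/\CQ_0$, and follow the notation of \cite{Tholen}. All sets and maps are taken over $\CQ_0$, and $|x|\in\CQ_0$ is the \emph{array} of an element $x$. For arrows $u,w$ of $\CQ$ with common domain, $w\swarrow u$ is the largest $v$ with $v\circ u\le w$.

A \emph{$\CQ$-relation} $\phi:X\rto Y$ has entries $\phi(x,y):|x|\to|y|$, and $(\psi\circ\phi)(x,z)=\bigvee_y\psi(y,z)\circ\phi(x,y)$. A map $u$ has a graph $u_\circ$, which is left adjoint to its cograph $u^\circ$. For maps $u:X'\to X$ and $v:Y'\to Y$ we write
$$\phi(u,v)=v^\circ\circ\phi\circ u_\circ:X'\rto Y'$$
for the relation with entries $\phi(ux,vy)$.

The elements of $\sP K$ with array $r$ are the families $\sigma=(\sigma_k:|k|\to r)_{k\in K}$. Maps $p:X\to\sP K$ correspond to relations $p^\flat:K\rto X$ by $p^\flat(k,x)=(px)_k$, and are ordered accordingly. We put $\varepsilon=(1_{\sP K})^\flat$. The presheaf monad has unit $\sy$ with $\sy^\flat=1$ and multiplication $(\sfs\Sigma)_k=\bigvee_\sigma\Sigma_\sigma\circ\sigma_k$. With $g_!=\sP g$ one has
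$$(p\cdot v)^\flat=v^\circ\circ p^\flat,\qquad (g_!\cdot p)^\flat=p^\flat\circ g^\circ.$$

The set $\sP K$ is a $\CQ$-category with homs $[\sigma,\tau]=\bigwedge_k\tau_k\swarrow\sigma_k$. For $p:X\to\sP K$ and $q:Y\to\sP K$, let $[p,q]:X\rto Y$ have entries $[px,qy]$. Then
\begin{equation}\label{hom}
\phi\le[p,q]\iff\phi\circ p^\flat\le q^\flat .
\end{equation}
Hence $[q,r]\circ[p,q]\le[p,r]$, and $1\le[p,q]$ is equivalent to $p\le q$. Given $\phi$ and $p$, the least $q$ satisfying \eqref{hom} is the map $\phi*p$ with $(\phi*p)^\flat=\phi\circ p^\flat$.

A map $f:\sP K\to\sP L$ is a \emph{$\CQ$-functor} if $[1,1]\le[f,f]$ or, equivalently, $[1,1]\circ f^\flat\le f^\flat$. The product of a family $(\sP K_i)$ is $\sP(\coprod_iK_i)$, and there $[p,q]=\bigwedge_i[\pi_i\cdot p,\pi_i\cdot q]$.

A \emph{lax extension} of $\bbT$ assigns to every $\phi:X\rto Y$ a relation $\hT\phi:TX\rto TY$, subject to:
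\begin{itemize}
\item[(E1)] $\phi\le\phi'$ implies $\hT\phi\le\hT\phi'$;
\item[(E2)] $(Tu)_\circ\le\hT(u_\circ)$ and $(Tu)^\circ\le\hT(u^\circ)$;
\item[(E3)] $\hT\psi\circ\hT\phi\le\hT(\psi\circ\phi)$;
\item[(E4)] $\phi\circ e^\circ\le e^\circ\circ\hT\phi$ or, equivalently, $\phi\le(\hT\phi)(e,e)$;
\item[(E5)] $\hT\hT\phi\circ m^\circ\le m^\circ\circ\hT\phi$ or, equivalently, $\hT\hT\phi\le(\hT\phi)(m,m)$.
\end{itemize}
By \cite[Proposition 6.3]{Tholen}, conditions (E1)--(E3) imply
\begin{itemize}
\item[(E0)] $\hT(\phi(u,v))=(\hT\phi)(Tu,Tv)$.
\end{itemize}
By \cite[Theorem 6.5]{Tholen}, the formula
$$(\lam_X\cdot Tp)^\flat=\hT(p^\flat)\qquad(p:Y\to\sP X)$$
defines an order-preserving bijection between laws $\lam$ and lax extensions $\hT$. These two results do not depend on the part of \cite{Tholen} that we correct, and the reader may take the second as the definition of a law. We pass freely between $\lam$ and $\hT$. The component $\lam_X$ encodes the values of $\hT$ on relations with domain $X$. The pointwise infimum of any class of lax extensions again satisfies (E1)--(E5).

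\section{Twisted algebras and their maximal lax distributive laws}

By a \emph{structure} on $\sP K$ we mean any map $\alpha:T\sP K\to\sP K$. A law \emph{respects} $\alpha$ if $\hT[1,1]\le[\alpha,\alpha]$. By (E0) and (E1) this is equivalent to
\begin{equation}\label{respect}
\phi\le[p,q]\ \Longrightarrow\ \hT\phi\le[\alpha\cdot Tp,\alpha\cdot Tq]
\end{equation}
for all $\phi,p,q$. It is therefore equivalent to $\hT\le\hT^\alpha$, where
$$\hT^\alpha\phi:=\bigwedge\{\,[\alpha\cdot Tp,\alpha\cdot Tq]\mid p:X\to\sP K,\ q:Y\to\sP K,\ \phi\le[p,q]\,\}.$$

\begin{defn}\label{twisted}
A structure $\alpha$ on $\sP K$ is a \emph{twisted algebra} if:
\begin{itemize}
\item[(A1)] $p\le q$ implies $\alpha\cdot Tp\le\alpha\cdot Tq$ (monotonicity);
\item[(A2)] $\alpha\cdot e$ is a $\CQ$-functor;
\item[(A3)] $\alpha\cdot m=h\cdot\alpha\cdot T\alpha\cdot TTf$ for some $\CQ$-functors $f,h:\sP K\to\sP K$.
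\end{itemize}
\end{defn}

Every monotone Eilenberg-Moore algebra structure on $\sP K$ is a twisted algebra, with $f=h=1$. Under (A1) it suffices to take $q=\phi*p$ in the definition of $\hT^\alpha$, so that
\begin{equation}\label{onesided}
\hT^\alpha\phi=\bigwedge_{p:X\to\sP K}[\alpha\cdot Tp,\ \alpha\cdot T(\phi*p)].
\end{equation}

\begin{prop}\label{maximal}
For a twisted algebra $\alpha$, the assignment $\hT^\alpha$ is a lax extension of $\bbT$. Its law $\lam^\alpha$ is the largest law respecting $\alpha$, and a law $\lam$ respects $\alpha$ if, and only if, $\lam\le\lam^\alpha$.
\end{prop}

\begin{proof}
Condition (E1) is clear.

(E2) If $u_\circ\le[p,q]$, then $p\le q\cdot u$. By (A1), $\alpha\cdot Tp\le\alpha\cdot Tq\cdot Tu$, that is, $(Tu)_\circ\le[\alpha\cdot Tp,\alpha\cdot Tq]$. Similarly, $u^\circ\le[p,q]$ means $p\cdot u\le q$, and this gives $(Tu)^\circ\le[\alpha\cdot Tp,\alpha\cdot Tq]$.

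(E3) Let $\psi\circ\phi\le[p,r]$, and put $q=\phi*p$. By \eqref{hom}, $\phi\le[p,q]$ and $\psi\le[q,r]$. Hence
$$\hT^\alpha\psi\circ\hT^\alpha\phi\le[\alpha\cdot Tq,\alpha\cdot Tr]\circ[\alpha\cdot Tp,\alpha\cdot Tq]\le[\alpha\cdot Tp,\alpha\cdot Tr].$$

(E4) If $\phi\le[p,q]$, then (A2) gives
$$\phi\le[\alpha\cdot e\cdot p,\alpha\cdot e\cdot q]=[\alpha\cdot Tp\cdot e,\alpha\cdot Tq\cdot e].$$

(E5) If $\phi\le[p,q]$, then $\phi\le[f\cdot p,f\cdot q]$. We use the definition of $\hT^\alpha$ twice, then the functoriality of $h$, and then (A3):
\begin{align*}
\hT^\alpha\hT^\alpha\phi&\le[\alpha\cdot T\alpha\cdot TT(f\cdot p),\ \alpha\cdot T\alpha\cdot TT(f\cdot q)]\\
&\le[\alpha\cdot m\cdot TTp,\ \alpha\cdot m\cdot TTq]=[\alpha\cdot Tp\cdot m,\ \alpha\cdot Tq\cdot m].
\end{align*}
The remaining assertions follow from \eqref{respect}.
\end{proof}

The \emph{product} of structures $\alpha_i$ on $\sP K_i$ is the structure $\alpha$ on $\prod_i\sP K_i$ with $\pi_i\cdot\alpha=\alpha_i\cdot T\pi_i$. A structure $\alpha$ on $\sP K$ is a \emph{reduct} of a structure $\beta$ on $\sP L$ if $\alpha=h\cdot\beta\cdot Tf$ for some $\CQ$-functors $f:\sP K\to\sP L$ and $h:\sP L\to\sP K$.

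\begin{lem}\label{closure}
Let $\lam$ be a law.
\begin{itemize}
\item[\rm(1)] Every structure respected by $\lam$ satisfies {\rm(A1)} and {\rm(A2)}.
\item[\rm(2)] If $\lam$ respects $\beta$, it respects all reducts of $\beta$. It respects a product if, and only if, it respects all factors.
\item[\rm(3)] Products of twisted algebras are twisted algebras.
\item[\rm(4)] For every map $g:TK\to K$, the law $\lam$ respects $g_!\cdot\lam_K$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Condition (A1) follows from \eqref{respect} with $\phi=1$, since $1\le\hT1$. For (A2), note that $[1,1]\le(\hT[1,1])(e,e)\le[\alpha\cdot e,\alpha\cdot e]$.

(2) From $[1,1]\le[f,f]$ we get $\hT[1,1]\le[\beta\cdot Tf,\beta\cdot Tf]\le[h\cdot\beta\cdot Tf,h\cdot\beta\cdot Tf]$. If all factors of a product are respected, apply \eqref{respect} to $[1,1]\le[\pi_i,\pi_i]$ and take the infimum. Conversely, $\alpha_i$ is a reduct of the product: take $h=\pi_i$, and let $f$ fill the other coordinates with $\bot$.

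(3) All conditions are checked coordinatewise, with $f=\prod f_i$ and $h=\prod h_i$.

(4) For $\alpha=g_!\cdot\lam_K$ one has $\alpha^\flat=\hT\varepsilon\circ g^\circ$. Since $[1,1]\circ\varepsilon\le\varepsilon$, condition (E3) gives $\hT[1,1]\circ\alpha^\flat\le\alpha^\flat$.
\end{proof}

\section{Recovering a lax distributive law from its twisted algebras}

Let $\lam$ be a law. For every set $Z$ it respects the structure
$$\beta_Z:=(m_Z)_!\cdot\lam_{TZ}\quad\text{on }\sP TZ,\qquad\text{for which}\quad(\beta_Z\cdot Tp)^\flat=\hT(p^\flat)\circ m_Z^\circ .$$
The operation $\rho\mapsto\hT\rho\circ m^\circ$ is the one underlying Kleisli convolution \cite{MonTop}. We do not assume convolution to be associative, and we do not claim that $\beta_Z$ satisfies any multiplication law. We only use that, for all $\phi:X\rto Y$,
\begin{equation}\label{unitary}
\hT(e_Y^\circ\circ\hT\phi)\circ m_X^\circ=\hT\phi .
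\end{equation}
Indeed, by (E0) and (E5) the left-hand side is at most $(Te_Y)^\circ\circ m_Y^\circ\circ\hT\phi=\hT\phi$. By (E4), (E3) and (E2) it is at least $\hT(\phi\circ e_X^\circ)\circ m_X^\circ\ge\hT\phi\circ(Te_X)^\circ\circ m_X^\circ=\hT\phi$.

\begin{lem}\label{step}
\begin{itemize}
\item[\rm(1)] Every law $\kappa$ respecting $\beta_X$ satisfies $\kappa_X\le\lam_X$.
\item[\rm(2)] Let $\gamma$ be a structure on $B=\sP K$ that is respected by $\lam$. Then there are $\CQ$-functors $f:B\to\sP TB$ and $h:\sP TB\to B$ with
$$\gamma\cdot m=h\cdot\beta_B\cdot T\beta_B\cdot TTf .$$
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\check T$ be the extension corresponding to $\kappa$, and let $\phi:X\rto Y$. Define $p:X\to\sP TX$ and $q:Y\to\sP TX$ by $p^\flat=e_X^\circ$ and $q^\flat=e_Y^\circ\circ\hT\phi$. Then $\phi\le[p,q]$ by (E4). Furthermore, $(\beta_X\cdot Tp)^\flat\ge(Te_X)^\circ\circ m_X^\circ=1$, and $(\beta_X\cdot Tq)^\flat=\hT\phi$ by \eqref{unitary}. So \eqref{respect} and \eqref{hom} give
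$$\check T\phi\le\check T\phi\circ(\beta_X\cdot Tp)^\flat\le\hT\phi .$$

(2) Write $b=[1,1]:B\rto B$ and $c=\hT b$. Then $1\le c$ and $c\circ c\le c$. Since $\lam$ respects $\gamma$, also $c\circ\gamma^\flat\le\gamma^\flat$. Define $f$ and $h$ by
$$f^\flat=e_B^\circ\circ c,\qquad h^\flat=\varepsilon_{TB}\circ\gamma^\flat .$$
They are $\CQ$-functors, because $b\circ e_B^\circ\circ c\le e_B^\circ\circ c\circ c\le f^\flat$ and $[1,1]\circ\varepsilon\le\varepsilon$. By \eqref{unitary}, $(\beta_B\cdot Tf)^\flat=c$. Since $(h\cdot r)^\flat=r^\flat\circ\gamma^\flat$ for every map $r$ into $\sP TB$, it follows that
$$(h\cdot\beta_B\cdot T(\beta_B\cdot Tf))^\flat=\hT c\circ m_B^\circ\circ\gamma^\flat .$$
Using $1\le\hT c$ and (E5) we obtain
$$m_B^\circ\circ\gamma^\flat\le\hT c\circ m_B^\circ\circ\gamma^\flat\le m_B^\circ\circ c\circ\gamma^\flat\le m_B^\circ\circ\gamma^\flat .$$
The outer term is $(\gamma\cdot m)^\flat$, which proves the claim.
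\end{proof}

Part (2) expresses $\gamma\cdot m$ through a larger structure. We now iterate this step, and let the twist shift the resulting tower.

\begin{prop}\label{tower}
Every structure $\gamma$ respected by $\lam$ is a factor of a product which is a twisted algebra respected by $\lam$.
\end{prop}

\begin{proof}
Let $\gamma_0=\gamma$, with carrier $B_0$. Put $B_{n+1}=\sP TB_n$ and $\gamma_{n+1}=\beta_{B_n}$. All $\gamma_n$ are respected by $\lam$. Lemma \ref{step}(2) provides $\CQ$-functors $f_n:B_n\to B_{n+1}$ and $h_n:B_{n+1}\to B_n$ with
$$\gamma_n\cdot m=h_n\cdot\gamma_{n+1}\cdot T\gamma_{n+1}\cdot TTf_n .$$
Let $\alpha$ be the product of the $\gamma_n$. By Lemma \ref{closure}, it is respected by $\lam$ and satisfies (A1) and (A2). Define $\CQ$-endofunctors $f,h$ of $\prod_nB_n$ by
$$\pi_0\cdot f=\bot,\qquad\pi_{n+1}\cdot f=f_n\cdot\pi_n,\qquad\pi_n\cdot h=h_n\cdot\pi_{n+1}.$$
Then, for every $n$,
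\begin{align*}
\pi_n\cdot h\cdot\alpha\cdot T\alpha\cdot TTf
&=h_n\cdot\gamma_{n+1}\cdot T\gamma_{n+1}\cdot TTf_n\cdot TT\pi_n\\
&=\gamma_n\cdot m\cdot TT\pi_n=\gamma_n\cdot T\pi_n\cdot m=\pi_n\cdot\alpha\cdot m .
\end{align*}
This is (A3).
\end{proof}

A \emph{variety} is a class of twisted algebras that is closed under set-indexed products and contains every twisted algebra which is a reduct of one of its members. For a law $\lam$ and a class $\CC$ of twisted algebras, put
$$\CV(\lam)=\{\alpha\mid\alpha\text{ is a twisted algebra respected by }\lam\},\qquad\lam^{\CC}=\bigwedge_{\alpha\in\CC}\lam^\alpha .$$

\begin{thm}\label{main}
Let $\CQ$ be a small quantaloid and $\bbT$ any monad on $\Set/\CQ_0$.
\begin{itemize}
\item[\rm(1)] For every law $\lam$ and every $X$, there is a twisted algebra $\alpha$ with $\lam\le\lam^\alpha$ and $\lam_X=\lam^\alpha_X$.
\item[\rm(2)] One has the Galois correspondence
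$$\lam\le\lam^\CC\iff\CC\subseteq\CV(\lam).$$
Every law is closed under it, and the closed classes are precisely the varieties. Thus $\lam\mapsto\CV(\lam)$ is an order-reversing bijection between all laws and all varieties of twisted algebras.
\item[\rm(3)] If $T$ is accessible, then every law equals $\lam^\alpha$ for a single twisted algebra $\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Apply Proposition \ref{tower} to $\beta_X$. The resulting $\alpha$ satisfies $\lam\le\lam^\alpha$. The law $\lam^\alpha$ respects $\alpha$, and therefore its factor $\beta_X$. Hence $\lam^\alpha_X\le\lam_X$ by Lemma \ref{step}(1).

(2) The equivalence follows from Proposition \ref{maximal}, and $\lam=\lam^{\CV(\lam)}$ follows from (1). Each $\CV(\lam)$ is a variety, by Lemma \ref{closure}. It remains to show that every structure $\alpha$ on $\sP K$ respected by $\lam^\CC$ is a reduct of a product of members of $\CC$.

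Let $\hT$ be the extension corresponding to $\lam^\CC$, and let $a=[1,1]$ on $\sP K$. By \eqref{onesided}, $\hT a$ is the infimum of the relations $[\beta\cdot Tp,\beta\cdot Tr]$, where $\beta\in\CC$ and $r=a*p$. Here $p\le r$, and $r$ is a $\CQ$-functor since $a\circ a\le a$. By (A1) for $\beta$,
$$\hT a\le[\beta\cdot Tr,\beta\cdot Tr]\le[\beta\cdot Tp,\beta\cdot Tr].$$
So $\hT a$ is the infimum of relations $[\beta_i\cdot Tr_i,\beta_i\cdot Tr_i]$ with $\beta_i\in\CC$ and $\CQ$-functors $r_i$. The relations $T\sP K\rto T\sP K$ form a set, so a set of indices $i$ suffices.

Now let $\beta$ be the product of the $\beta_i$, and let $r$ have components $r_i$. Then $\hT a=[\beta\cdot Tr,\beta\cdot Tr]$. Define $h$ by $h^\flat=[\beta\cdot Tr,1]\circ\alpha^\flat$. It is a $\CQ$-functor, since $[1,1]\circ[\beta\cdot Tr,1]\le[\beta\cdot Tr,1]$. Finally,
$$(h\cdot\beta\cdot Tr)^\flat=\hT a\circ\alpha^\flat=\alpha^\flat,$$
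because $1\le\hT a$ and $\alpha$ is respected. Hence $\alpha=h\cdot\beta\cdot Tr$.

(3) There is a set $\mathcal S$ of objects such that every $\Fx\in TX$ has the form $Tu(\Fx_0)$ with $u:S\to X$ and $S\in\mathcal S$. By (E0), $\hT\phi(\Fx,\Fy)=\hT(\phi(u,1))(\Fx_0,\Fy)$. A law is therefore determined by its components at the members of $\mathcal S$. For each $S\in\mathcal S$ choose $\alpha_S$ as in (1), and let $\alpha$ be their product. By Lemma \ref{closure}, $\lam\le\lam^\alpha\le\lam^{\alpha_S}$ for all $S$. So $\lam$ and $\lam^\alpha$ agree on $\mathcal S$, and hence everywhere.
\end{proof}

\section{Twisted algebras versus lax Eilenberg-Moore algebras}

Two strengthenings of Theorem \ref{main} suggest themselves: to omit accessibility in (3), and to use lax Eilenberg-Moore algebras, as in \cite{Hofmann,Tholen}. Both fail already for the two-element quantale $\CQ={\sf 2}$.

\begin{exmp}
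Write $\mathcal P$ for the power set functor, and let $TX=X+\mathcal{PP}X+\{0\}$, with $e$ the first injection. Let $m$ be the identity on the first summand of $TTX$. Let it send $\mathfrak X\in\mathcal{PP}(TX)$ to $\mathfrak X\in\mathcal{PP}X$ if $\bigcup\mathfrak X\subseteq X$, and everything else to $0$. This is a monad whose functor preserves weak pullbacks. Its Barr extension is therefore a lax extension with $\hT1=1$ (see \cite[III.1]{MonTop}).

Given a twisted algebra $\alpha$ on $\sP K$, take a set $X$ of larger cardinality than $\sP K$. Let $\Fy=\mathcal PX$, and let $\Fx\ne\Fy$ consist of the subsets of $X$ whose cardinality is at most that of $\sP K$. Then $Tp(\Fx)=Tp(\Fy)$ for all $p:X\to\sP K$. By \eqref{onesided}, $\hT^\alpha1$ relates $\Fx$ to $\Fy$. So no single $\alpha$ gives the Barr extension.
\end{exmp}

A structure $\alpha$ is a \emph{lax Eilenberg-Moore algebra} if $1\le\alpha\cdot e$ and $\alpha\cdot T\alpha\le\alpha\cdot m$.

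\begin{thm}\label{nolax}
There are a finitary $\Set$-monad and a lax extension $\hT$ of it to ordinary relations such that
$$\hT\ne\bigwedge\{\hT^\alpha\mid\alpha\text{ is a lax Eilenberg-Moore algebra respected by }\hT\}.$$
\end{thm}

\begin{proof}
Let $TX$ be the set of terms over $X$ in a unary symbol $\sf u$ and binary symbols $\sf t,d$. Call a term \emph{flat} if it contains neither $\sf u$ nor $\sf d$. Define \emph{null} terms inductively: a term with head $\sf u$ or $\sf d$ is null if one of its arguments is not flat, and a term with head $\sf t$ is null if one of its arguments is null. Null terms are not flat, and they remain null under substitution.

For $\phi:X\rto Y$, let $\hT\phi$ be the least relation $\preceq$ that contains $\phi$ and is closed under the following rules:
\begin{itemize}
\item[(r0)] if $\Fx$ is null, then $\Fx\preceq\Fy$ for all $\Fy$;
\item[(r1)] the operations $\sf u,t,d$ preserve $\preceq$;
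\item[(r2)] if $\Fx\preceq\Fy_1$ and $\Fx\preceq\Fy_2$, then $\Fx\preceq{\sf t}(\Fy_1,\Fy_2)$;
\item[(r3)] if $\Fx_1\preceq\Fy_1$, $\Fx_2\preceq\Fy_1$ and $\Fx_2\preceq\Fy_2$, then ${\sf t}({\sf u}(\Fx_1),\Fx_2)\preceq{\sf d}(\Fy_1,\Fy_2)$.
\end{itemize}
Conditions (E1), (E2) and (E4) are clear, and (E5) holds because the rules are stable under substitution. For (E3) we first note, by induction on a derivation of $\Fx\preceq\Fy$:
\begin{itemize}
\item[(a)] if $\Fx$ is flat, so is $\Fy$;
\item[(b)] if $\Fy$ is flat, then $\Fx$ is flat or null;
\item[(c)] if $\Fy$ is null, so is $\Fx$.
\end{itemize}
In (c), rule (r1) is handled by (a) and the induction hypothesis. For (r3), suppose that the left-hand term is not null. Then $\Fx_1$ is flat and $\Fx_2$ is not null. So $\Fy_1$, $\Fx_2$ and $\Fy_2$ are flat, by (a), (b) and (a) in turn, and the right-hand term is not null.

Now let $\Fx\,(\hT\phi)\,\Fy$ and $\Fy\,(\hT\psi)\,\Fz$. We prove $\Fx\,(\hT(\psi\circ\phi))\,\Fz$ by induction on the second derivation. By (r0) and (c) we may assume that neither $\Fx$ nor $\Fy$ is null. The case of variables is immediate. If the second derivation ends with (r2), apply the induction hypothesis to its premises, and then (r2). If it ends with (r1), apply the induction hypothesis to the premises of the two last steps, and then the last rule of the first derivation.

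Suppose that it ends with (r3). Then $\Fy={\sf t}({\sf u}(\Fy_1),\Fy_2)$ and $\Fz={\sf d}(\Fz_1,\Fz_2)$, with $\Fy_1,\Fy_2\preceq\Fz_1$ and $\Fy_2\preceq\Fz_2$. The first derivation ends with (r1) or (r2).
\begin{itemize}
\item In case (r1), since $\Fx$ is not null, $\Fx={\sf t}({\sf u}(\Fx_1),\Fx_2)$ with $\Fx_i\preceq\Fy_i$. The induction hypothesis and (r3) apply.
\item In case (r2), $\Fx\preceq{\sf u}(\Fy_1)$ and $\Fx\preceq\Fy_2$. So $\Fx={\sf u}(\Fx_1)$ with $\Fx_1$ flat and $\Fx_1\preceq\Fy_1$. By (a), $\Fz_1$ is flat. By (b) and (c), $\Fy_2$ and then $\Fx$ are flat or null. This is a contradiction, so the case does not occur.
\end{itemize}

Thus $\hT$ is a lax extension. By (b), $\hT\emptyset$ does not relate ${\sf u}(x)$ to a variable $y$. Let $\alpha$ be a lax Eilenberg-Moore algebra on $\sP K$ respected by $\hT$. Take $a,b\in\sP K$, and put $v=\alpha({\sf u}(a))$ and $v'=\alpha(ev)\ge v$. Then
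$$v\le\alpha(ev)\le\alpha({\sf t}(v,v'))\le\alpha({\sf t}({\sf u}(a),v))\le\alpha({\sf d}(\top,v))\le\alpha({\sf d}(\top,{\sf u}(a)))\le\alpha(eb).$$
The six steps use, in order, the lax unit law, (r2), the lax multiplication law, (r3), the lax multiplication law (with $\alpha(e\top)=\top$), and (r0). Hence $\hT^\alpha\emptyset$ relates ${\sf u}(x)$ to $y$ for every such $\alpha$.
\end{proof}

The last argument applies to lax algebras on any ordered set with a top element. Passing from presheaf sets to arbitrary complete lattices therefore does not help. Nor does restricting to strict algebras.

\section{Topological theories on the presheaves over $\CQ_0$}

Let $\zeta:T\CQ_0\to\CQ_0$ and $t:\sP\CQ_0\to\CQ_0$ be the array maps. Following \cite{Tholen}, a law $\lam$ \emph{induces} the structure $\xi^\lam=\zeta_!\cdot\lam_{\CQ_0}$ on $\sP\CQ_0$. Thus
$$(\xi^\lam\cdot Tp)^\flat=\hT(p^\flat)\circ\zeta^\circ,$$
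and $\lam$ respects $\xi^\lam$ by Lemma \ref{closure}(4).

In \cite[Definition 5.4]{Tholen}, where $\bbT$ is lifted from $\Set$, a topological theory is a monotone lax Eilenberg-Moore algebra $\xi$ on $\sP\CQ_0$ with
\begin{equation}\label{tholen}
\sy\cdot\zeta\le\xi\cdot T\sy\quad\text{and}\quad\sfs\cdot\theta\le\xi\cdot T\sfs,\qquad\text{where }\theta=\xi_!\cdot(\zeta\cdot Tt)^!\cdot\xi\cdot T(t_!).
\end{equation}
Here $(g^!\tau)_x=\tau_{gx}$.

\begin{prop}\label{degenerate}
The only topological theory in this sense is the largest map $T\sP\CQ_0\to\sP\CQ_0$.
\end{prop}

\begin{proof}
The largest map satisfies all conditions. Conversely, let $\xi$ satisfy them. Let $o:\sP\CQ_0\to\sP\CQ_0$ send each presheaf to the least one with the same array, and put $w=\sy_{\sP\CQ_0}\cdot o$. Then $\sfs\cdot w=o$ and $t_!\cdot w=\sy\cdot t$.

Take $\Fa\in T\sP\CQ_0$ with array $r$, and put $\tau=\xi\cdot T(t_!\cdot w)(\Fa)$. The first inequality of \eqref{tholen} gives $1_r\le\tau_r$. Let $\sigma$ be the largest presheaf with array $r$. The lax unit law gives $\xi(e\sigma)=\sigma$. Hence
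$$(\theta\cdot Tw(\Fa))_\sigma=\bigvee_{\xi(\mathfrak c)=\sigma}\tau_{|\mathfrak c|}\ge1_r .$$
By the second inequality of \eqref{tholen} and monotonicity,
$$\sigma\le\sfs\cdot\theta\cdot Tw(\Fa)\le\xi\cdot To(\Fa)\le\xi(\Fa).\qedhere$$
\end{proof}

\begin{rem}
The identity law of the identity monad induces $\xi=1$, which is not the largest map unless all hom-sets of $\CQ$ are singletons. So Corollary 5.7 of \cite{Tholen} fails as stated. So does its Theorem 8.2, since $1_\sV$ is one of Hofmann's theories. The cause is that $\sfs\cdot\theta\le\xi\cdot T\sfs$ is derived there for $\theta=\xi_!\cdot\lam_{\sP\CQ_0}$, but is then imposed on an upper bound for that map.
\end{rem}

The next theorem gives the correct conditions and the correct maximal law.

\begin{thm}\label{unary}
Let $\xi$ be a twisted algebra on $\sP\CQ_0$, for example a monotone Eilenberg-Moore algebra structure. Then $\xi$ is induced by some law if, and only if,
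\begin{itemize}
\item[\rm(i)] $\sy\cdot\zeta\le\xi\cdot T\sy$, and
\item[\rm(ii)] for all $\Fa\in T\sP\CQ_0$ and $r\in\CQ_0$,
$$\xi(\Fa)_r\le\bigvee_{\Fb\in T\CQ_0,\ |\Fb|=r}\ \ \bigwedge_{p:\CQ_0\to\sP\CQ_0}[\,\xi\cdot Tp(\Fb),\ \xi\cdot T(\sfs\cdot p_!)(\Fa)\,].$$
\end{itemize}
In that case the law $\lam^\xi$ of Proposition {\rm\ref{maximal}} is the largest law inducing $\xi$.
\end{thm}

\begin{proof}
Let $\xi'$ be the structure induced by $\lam^\xi$, so that $(\xi')^\flat=\hT^\xi\varepsilon\circ\zeta^\circ$. Since $\varepsilon*p=\sfs\cdot p_!$, formula \eqref{onesided} shows that (ii) says $\xi\le\xi'$.

Suppose that $\lam$ induces $\xi$. Then $(\xi\cdot T\sy)^\flat=\hT1\circ\zeta^\circ\ge\zeta^\circ$, which is (i). Since $\lam$ respects $\xi$, we have $\lam\le\lam^\xi$. Therefore $\xi\le\xi'$, which is (ii).

Conversely, assume (i) and (ii). As $\varepsilon\le[\sy,1]$, we have $\hT^\xi\varepsilon\le[\xi\cdot T\sy,\xi]$. Together with (i) and \eqref{hom} this gives
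$$(\xi')^\flat\le\hT^\xi\varepsilon\circ(\xi\cdot T\sy)^\flat\le\xi^\flat .$$
Hence $\xi'=\xi$. We have already seen that every law inducing $\xi$ lies below $\lam^\xi$.
\end{proof}

\section{Hofmann's theories and the Beck-Chevalley condition}

Let now $\CQ=\sV=(\sV,\otimes,{\sf k})$ be a quantale, so that $\sP\CQ_0=\sV$. In the form given in \cite[Section 8]{Tholen}, Hofmann's conditions on a map $\xi:T\sV\to\sV$ are:
\begin{itemize}
\item[(H1)] $\xi$ is a lax Eilenberg-Moore algebra;
\item[(H2)] ${\sf k}\le\xi(T{\sf k}(\Fb))$ and $\xi(T\pi_1(\Fw))\otimes\xi(T\pi_2(\Fw))\le\xi(T{\otimes}(\Fw))$, for $\Fb\in T1$ and $\Fw\in T(\sV\times\sV)$;
\item[(H3)] $\xi$ is monotone;
\item[(H4)] $\xi(T(u_!\sigma)(\Fy))=\bigvee_{Tu(\Fx)=\Fy}\xi(T\sigma(\Fx))$, for $u:X\to Y$, $\sigma:X\to\sV$ and $\Fy\in TY$.
\end{itemize}
Suppose that $\sV$ is commutative and that $T$ satisfies the Beck-Chevalley condition (BC), that is, preserves weak pullbacks. Then every such $\xi$ is induced by its Barr-Hofmann extension (see \cite{Hofmann} and the computation in the proof of \cite[Theorem 8.2]{Tholen}). For strict algebras, commutativity, BC and (H4) can all be omitted.

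\begin{cor}\label{strict}
Let $\sV$ be any quantale and $\bbT$ any $\Set$-monad. Every monotone Eilenberg-Moore algebra structure $\xi$ on $\sV$ satisfying {\rm(H2)} is induced by a law. The largest such law is given by
$$\hT^\xi\phi(\Fx,\Fy)=\bigwedge_{p:X\to\sV}\xi(T(\phi*p)(\Fy))\swarrow\xi(Tp(\Fx)),\qquad(\phi*p)(y)=\bigvee_x\phi(x,y)\otimes p(x).$$
\end{cor}

\begin{proof}
Condition (i) of Theorem \ref{unary} is the first half of (H2). For (ii), let $\Fb$ be the image of $\Fa$ in $T1$. We must show
$$\xi(\Fa)\otimes\xi(Tv(\Fb))\le\xi(T(-\otimes v)(\Fa))$$
for all $v:1\to\sV$. This is the second half of (H2), for the image $\Fw$ of $\Fa$ under $T(u\mapsto(u,v))$.
\end{proof}

\begin{exmp}
For $\sV={\sf 2}$, condition (ii) always holds, with $\Fb$ chosen as in the preceding proof. So Theorem \ref{unary} applies to the monad of distributive lattices, with $\xi$ the usual lattice structure on $\sf 2$. Here the second half of (H2) fails for $\vee$. Also BC fails, since the median depends on all three of its variables although $\operatorname{med}(x,x,y)=x$.
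\end{exmp}

For lax algebras, neither the existence of a law nor that of a largest one survives.

\begin{thm}\label{noBC}
There are a finitary $\Set$-monad $\bbT$ and a map $\xi:T{\sf 2}\to{\sf 2}$ satisfying {\rm(H1)--(H4)} such that no law respects $\xi$. In particular, no law induces $\xi$.
\end{thm}

\begin{proof}
\emph{The monad.} Let $W=\{L,R,N\}\times\{0,1\}^2$. Write its elements as $x=(x_0,x_1,x_2)$, and put $\|x\|=x_1\vee x_2$. Call a pair $(x,y)$ \emph{matched} if $(x_0,y_0)=(L,R)$. We provide $W$ with constants ${\sf l}=(L,0,0)$, ${\sf r}=(R,0,0)$, ${\sf n}=(N,0,0)$ and with operations
\begin{align*}
{\sf A}(x,y,z)&=(L\text{ if $(x,y)$ is matched, else }N,\ \ \|x\|\vee\|y\|,\ \ \|z\|),\\
{\sf B}(z,x,y)&=(R\text{ if $(x,y)$ is matched, else }N,\ \ \|z\|,\ \ \|x\|\vee\|y\|),\\
{\sf D}(x,y)&=(N,\ x_1\vee y_2,\ x_1\vee y_2),\\
{\sf E}(x,y)&={\sf n}\text{ if $(x,y)$ is matched, else }{\sf D}(x,y).
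\end{align*}
Let $TX$ be the set of term functions $W^X\to W$, with substitution as multiplication. One has
$${\sf A}(x,x,z)={\sf B}(x,z,z),\qquad{\sf E}(x,x)={\sf D}(x,x).$$
Moreover, the following two term functions do not depend on $z$:
$$F(x,y)={\sf E}({\sf A}(x,y,z),{\sf B}(z,x,y)),\qquad G(x,y)={\sf D}({\sf A}(x,y,z),{\sf B}(z,x,y)).$$

\emph{The theory.} For $S\subseteq X$, evaluate a term $\Fx$ by giving the value $(N,1,1)$ to the variables in $S$ and the value $\sf n$ to the others. By induction, the $0$th coordinate of the result does not depend on $S$; call it the \emph{colour} of $\Fx$. Also by induction, there are sets $X_1(\Fx),X_2(\Fx)\subseteq X$ such that the $i$th coordinate is $1$ precisely when $S$ meets $X_i(\Fx)$. For the value $w$ of $\Fx$ under an \emph{arbitrary} valuation we claim:
\begin{itemize}
\item[(a)] if $\Fx$ has colour $L$ or $R$, then $w_0$ is that colour;
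\item[(b)] $w_1$ and the truth of $w_0=L$ depend only on the variables in $X_1(\Fx)$, while $w_2$ and the truth of $w_0=R$ depend only on those in $X_2(\Fx)$.
\end{itemize}
Both claims follow by induction on $\Fx$. For variables, constants, $\sf A$ and $\sf B$, they can be read off from the definitions. Consider ${\sf D}(\Fy,\Fz)$ and ${\sf E}(\Fy,\Fz)$. If $\Fy,\Fz$ have colours $L,R$, then ${\sf E}(\Fy,\Fz)$ is constant by (a). In all other cases $X_1=X_2=X_1(\Fy)\cup X_2(\Fz)$. The value is then a function of the first pair of data in (b) for $\Fy$ and the second pair for $\Fz$.

Consequently $\supp\Fx:=X_1(\Fx)\cup X_2(\Fx)$ is exactly the set of variables on which $\Fx$ depends. Its description by the sets $S$ shows that $\supp Tu(\Fx)=u(\supp\Fx)$ for all maps $u$.

Put $\xi(\Fa)=\top$ if, and only if, $\bot\notin\supp\Fa$. For $\sigma\subseteq X$, regarded as a map $X\to{\sf 2}$, we then have $\xi(T\sigma(\Fx))=\top$ precisely when $\supp\Fx\subseteq\sigma$. This gives (H2), (H3) and the inequality $\ge$ in (H4). For the converse inequality, suppose $\supp\Fy\subseteq u(\sigma)$. To obtain $\Fx$, replace the variables in $u(\sigma)$ by preimages in $\sigma$ and the others by $\sf n$. Condition (H1) holds since $\supp ex=\{x\}$ and $\supp m\mathfrak X\subseteq\bigcup_{\Fx\in\supp\mathfrak X}\supp\Fx$.

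\emph{No law respects $\xi$.} Let $\hT$ be a lax extension. By (E0), (E1) and (E5), it obeys the substitution rule
\begin{equation}\label{subst}
\rho\le(\hT\phi)(g,g')\ \Longrightarrow\ \hT\rho\le(\hT\phi)(m\cdot Tg,\ m\cdot Tg').
\end{equation}
Order $\{z_0,x,y,z_1\}$ so that $z_0$ is least, $z_1$ is greatest, and $x,y$ are incomparable. Let $\preceq$ be the image of this order under $\hT$. It is a preorder that contains the given order, and by \eqref{subst} with $\rho=1$ all operations preserve it. Put
$$a_1={\sf A}(x,y,z_0),\quad a_2={\sf B}(z_0,x,y),\quad c_1={\sf A}(x,y,z_1),\quad c_2={\sf B}(z_1,x,y).$$
Then $a_1\preceq c_1$ and $a_2\preceq c_2$. Furthermore,
$$a_1\preceq{\sf A}(z_1,z_1,z_0)={\sf B}(z_1,z_0,z_0)\preceq c_2,\qquad a_2\preceq{\sf B}(z_0,z_1,z_1)={\sf A}(z_0,z_0,z_1)\preceq c_1 .$$

Let $\rho$ be the total relation on $\{1,2\}$. The elements ${\sf E}(1,2)$ and ${\sf D}(1,2)$ have the same image in $T1$, so $\hT\rho$ relates them, by (E0). Now \eqref{subst} yields
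$$F(x,y)={\sf E}(a_1,a_2)\preceq{\sf D}(c_1,c_2)=G(x,y).$$
Restricting to $\{x,y\}$ by (E0), we see that $\hT1$ relates $F(x,y)$ to $G(x,y)$.

Finally, substitute ${\sf A}({\sf l},{\sf r},\bot)$ for $x$ and $\sf r$ for $y$, where $\bot\in{\sf 2}$ serves as a variable. Then $F$ becomes $\sf n$, and $G$ becomes $\Fa=(N,\|\bot\|,\|\bot\|)$. By \eqref{subst}, $\hT1_{\sf 2}$ relates $\sf n$ to $\Fa$. But $\xi({\sf n})=\top$ and $\xi(\Fa)=\bot$.
\end{proof}

The functor $T$ in this proof preserves inverse images. By \cite{GHNSW2} it therefore has an identity-preserving lax extension as a functor. The proof shows that it has none as a monad.

\begin{thm}\label{nolargest}
There are a commutative quantale $\sV$, a $\Set$-monad satisfying BC and a map $\xi$ satisfying {\rm(H1)--(H4)} with the following property: two laws induce $\xi$, but no law $\lam$ above both has $\xi^\lam\le\xi$. Consequently $\lam\mapsto\xi^\lam$ has no right adjoint, whichever pointwise ordered set of maps is taken as its codomain.
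\end{thm}

\begin{proof}
Let $\sV$ be the chain $\bot<c<\top$ with $\otimes=\wedge$. Let $M=\{1,p,q,0\}$ be the monoid with identity $1$, zero $0$, and $pp=pq=p$, $qq=qp=q$. The monad $TX=M\times X$ preserves pullbacks. Let $\delta:\sV\to\sV$ fix $\top$ and send the other elements to $\bot$. Put $\xi(a,v)=\xi_a(v)$, where
$$\xi_1=\xi_p=1_\sV,\qquad\xi_q=\xi_0=\delta .$$
Each $\xi_a$ preserves all suprema and infima, which gives (H2)--(H4). Since $\{1,p\}$ is a submonoid, $\xi_a\cdot\xi_b\le\xi_{ab}$, which gives (H1).

Monotone maps $j_{a,b}:\sV\to\sV$ define a lax extension by $\hT\phi((a,x),(b,y))=j_{a,b}(\phi(x,y))$, provided that $j_{a,a}(\top)=\top$, $1_\sV\le j_{1,1}$ and
\begin{equation}\label{j}
j_{b,d}(u)\wedge j_{a,b}(v)\le j_{a,d}(u\wedge v),\qquad j_{a,b}\cdot j_{a',b'}\le j_{aa',bb'}.
\end{equation}
The induced structure is $(b,v)\mapsto\bigvee_aj_{a,b}(v)$.

The first law has $j_{a,a}=\xi_a$, and $j_{a,b}=\bot$ for $a\ne b$. It is the Barr-Hofmann extension, and it induces $\xi$.

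For the second, put $w_0=\top$, $w_q=c$, $w_1=w_p=\bot$, and
$$j_{1,1}=1_\sV,\qquad j_{a,a}=\delta\ \ (a\ne1),\qquad j_{a,b}=w_a\wedge\xi_b\ \ (a\ne b).$$
Note that $w_a\wedge\xi_b\le j_{a,b}\le\xi_b$ for all $a,b$, and that $w_a\le w_{aa'}$.

Consider the first inequality of \eqref{j}. For $b=d$ it follows from $j_{b,b}\le\xi_b$ and the preservation of $\wedge$ by $\xi_b$ and $j_{b,b}$. For $b\ne d$, its left-hand side is $\bot$ unless $w_b\ne\bot$. In that case $\xi_b=\delta$, so we may assume $v=\top$. The left-hand side is then at most $w_a\wedge\xi_d(u)\le j_{a,d}(u)$.

Consider the second inequality. For $a\ne b$ we have
$$j_{a,b}\cdot j_{a',b'}\le w_a\wedge(\xi_b\cdot\xi_{b'})\le w_{aa'}\wedge\xi_{bb'}.$$
The case $a=b=1$ is trivial. For $a=b\ne1$, the value $\delta(j_{a',b'}(v))$ is $\bot$ unless $v=\top$ and $a'\in\{b',0\}$. Then $aa'\in\{bb',0\}$, so that $j_{aa',bb'}(\top)=\top$. Thus we have a law, and it induces $\xi$ because $j_{0,b}=\xi_b$.

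Now let $\hT$ lie above both laws. Regard the elements of $\sV$ as relations $1\rto1$, and identify $T1$ with $M$. The first law gives $\hT c(p,p)\ge c$, and the second gives $\hT\top(q,0)\ge c$. By (E5), (E0) and (E1),
$$\hT\top(p,0)=\hT\top(pq,p0)\ge\hT\big(\hT\top(q,0)\big)(p,p)\ge\hT c(p,p)\ge c .$$
By (E3), $\hT c(p,0)\ge\hT\top(p,0)\wedge\hT c(p,p)\ge c$. The structure induced by $\hT$ therefore has value at least $c$ at $(0,c)$, whereas $\xi(0,c)=\bot$.

A right adjoint of $\lam\mapsto\xi^\lam$ would assign to $\xi$ a law $\lam$ above both given laws with $\xi^\lam\le\xi$. So none exists.
\end{proof}

The table collects the answers obtained for monotone maps $\xi:T\sV\to\sV$.

\begin{center}
\begin{tabular}{l|l|l}
hypotheses on $\xi$ & induced by a law & largest such law\\ \hline
twisted algebra & iff (i), (ii) (Theorem \ref{unary}) & $\lam^\xi$, when induced\\
strict algebra with (H2) & yes (Corollary \ref{strict}) & $\lam^\xi$\\
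(H1)--(H4), BC, $\sV$ commutative & yes \cite{Hofmann} & not always (Theorem \ref{nolargest})\\
(H1)--(H4) & not always (Theorem \ref{noBC}) & not always
\end{tabular}
\end{center}

By Theorem \ref{main}(1), every induced structure on $\sP\CQ_0$ is induced by some $\lam^\alpha$, with $\alpha$ possibly on a larger set of presheaves. We do not know a criterion, stated in terms of $\xi$ alone, for an arbitrary structure $\xi$ to be induced.

\end{document}
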